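\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{Harmonic Forms in a Fixed Almost K\"ahler Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a method for producing $\db$-harmonic forms on a closed almost K\"ahler $4$-manifold while keeping both the almost complex structure $J$ and the symplectic cohomology class fixed. When the symplectic form is concentrated along a $J$-holomorphic curve, the harmonic equations degenerate to ODEs on a normal fibre, whose solutions come from lattice points on a circle.

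There are two applications. First, $h^{0,1}$ is unbounded in every almost K\"ahler class as soon as the Nijenhuis tensor has a normal component along some closed curve of positive genus. Such $J$ exist on every closed symplectic $4$-manifold. Second, when $b^+=1$, the Hodge numbers are independent of the almost K\"ahler metric exactly when $J$ is integrable.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed complex manifold, the Hodge theorem identifies the space $\mathcal H^{p,q}$ of $\db$-harmonic forms with a Dolbeault group, so its dimension $h^{p,q}$ does not involve the metric. The definition $\mathcal H^{p,q}=\ker\db\cap\ker\db^*$ makes sense on any closed almost Hermitian manifold. Kodaira and Spencer asked whether $h^{p,q}$ is still independent of the metric \cite[Problem 20]{Hir}.

Holt and Zhang \cite{HZ1} showed that it is not. For a family $J_{a,b}$ on the Kodaira-Thurston manifold, they proved that $h^{0,1}$ depends on the almost Hermitian metric, and that it takes arbitrarily large values on almost K\"ahler metrics when $J_{a,b}$ is allowed to move. In \cite{HZ2} they showed that $h^{0,1}$ also varies among the almost K\"ahler metrics of a fixed $J_{a,b}$. The symplectic forms compared there lie in different cohomology classes. Both papers use Fourier analysis on the Heisenberg group, and the survey \cite{Zh} asks for examples on other manifolds.

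In dimension $4$, every Hodge number other than $h^{0,1}=h^{2,1}$ is the same for all almost K\"ahler metrics compatible with $J$ \cite{CZ,HZ1}. This leaves the following problem. Let $(M,J,\omega_0)$ be a closed connected almost K\"ahler $4$-manifold, and let $\mathcal K$ be the set of $J$-compatible symplectic forms cohomologous to $\omega_0$.

\begin{q}\label{Q}
For which $J$ is $h^{0,1}$ constant, or at least bounded, on $\mathcal K$?
\end{q}

By a \emph{curve} we mean a somewhere injective $J$-holomorphic map $u:\Sigma\to M$ from a closed connected Riemann surface. Its image may be singular, and its genus is that of $\Sigma$. We call it \emph{twisted} if, at some immersed point, the image of the Nijenhuis tensor $N_J$ is not contained in the tangent line of the curve. Our main result needs no symmetry, and no lower bound on the size of $N_J$.

\begin{thm}\label{main}
If $(M,J)$ contains a twisted curve of positive genus, then $h^{0,1}=h^{2,1}$ is unbounded on $\mathcal K$.
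\end{thm}

When $b^+=1$ we show that every non-integrable $J$ has such a curve. This answers Question \ref{Q} completely on these manifolds, for instance on $\mathbb{CP}^2$ and on all rational and ruled surfaces.

\begin{thm}\label{bplus}
If $b^+(M)=1$, the following are equivalent.
\begin{enumerate}
\item $J$ is integrable.
\item The Hodge numbers are independent of the almost K\"ahler metric.
\item $h^{0,1}$ is bounded on $\mathcal K$.
\end{enumerate}
\end{thm}

The two phenomena found in \cite{HZ1} therefore occur for a single $J$ and in a single cohomology class. They also occur on every closed symplectic $4$-manifold.

\begin{cor}\label{cor}
For each $J_{a,b}$ on the Kodaira-Thurston manifold, $h^{0,1}$ is unbounded in every class of compatible symplectic forms. Every closed symplectic $4$-manifold $(M,\omega_0)$ has a compatible $J$ for which $h^{0,1}$ is unbounded on $\mathcal K$.
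\end{cor}

We do not settle Question \ref{Q} when $b^+>1$ and there is no twisted curve of positive genus, and we do not determine which integers occur as $h^{0,1}$.

The harmonic forms are obtained in the following order:
\[
\text{lattice points}\ \longrightarrow\ \text{ODE on a fibre}\ \longrightarrow\ \text{PDE on the normal bundle}\ \longrightarrow\ \text{PDE on }M.
\]
In Section \ref{flat} we choose coordinates on the normal bundle in which $J$ is nearly integrable, and in which $N_J$ survives only as a drift term. In Section \ref{fibre} this drift turns the equation on a fibre into a Gauss circle problem, as in \cite{HZ1}. Section \ref{normal} carries its solutions to the normal bundle. Section \ref{conc} builds the symplectic forms on $M$, and Section \ref{count} corrects the approximate solutions to exact ones. Theorem \ref{bplus} and Corollary \ref{cor} are deduced in Section \ref{KS}.

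Several ideas are borrowed. Keeping a multiplicity through a degeneration by means of transversality is the method of Colin de Verdi\`ere \cite{CdV}. Making closed $(1,1)$-forms by averaging curves and correcting the error follows Taubes \cite{T2}. Lemma \ref{bochner} is a version of Siu's $\partial\db$-Bochner formula \cite{Siu}, and Section \ref{flat} is in the spirit of convex integration \cite{Gro}.

\section{Almost K\"ahler 4-manifolds and their curves}

\subsection{The harmonic equations}

A \emph{compatible form} is a $J$-compatible symplectic form $\omega$. We write $\|\cdot\|_\omega$ for its $L^2$ norm, and $\|\cdot\|$ for that of $\omega_0$. For a $(0,1)$-form $\alpha$, the form $*\alpha$ is a constant multiple of $\omega\wedge\alpha$. Hence $\mathcal H^{0,1}_\omega$ is the kernel of the elliptic operator
\[
D_\omega\alpha=(\db\alpha,\ \omega\wedge d\alpha).
\]
This operator is affine in $\omega$, and its index $\iota$ is independent of $\omega$. Neither $\|d\alpha\|_\omega$ nor $\|D_\omega\alpha\|_\omega$ changes when $\omega$ is multiplied by a constant.

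\begin{lem}\label{bochner}
Let $0<\gamma\le1$ and $x_0\in M$. There is a constant $C$, independent of $\omega$, such that
\[
\|d\alpha\|_\omega+\|\operatorname{dist}(\cdot,x_0)^{\gamma/2-1}\alpha\|\le C\big(\|\alpha\|+\|D_\omega\alpha\|_\omega\big),
\]
where the distance is that of $\omega_0$.
\end{lem}

\begin{proof}
We have $d\alpha\wedge d\bar\alpha=(|d^+\alpha|^2-|d^-\alpha|^2)\,dV_\omega$. The self-dual part $d^+\alpha$ consists of $D_\omega\alpha$ and $(d\alpha)^{2,0}$. The latter is algebraic in $\alpha$, and its $L^2$ norm does not involve the metric. Stokes' theorem now bounds $\|d\alpha\|_\omega$.

For a function $g\ge0$, two integrations by parts and a comparison of bidegrees give
\[
\int g\,d\alpha\wedge d\bar\alpha=-\int i\partial\db g\wedge i\bar\alpha\wedge\alpha-\int\big(\db g\wedge\alpha\wedge\overline{\db\alpha}+\partial g\wedge\db\alpha\wedge\bar\alpha\big).
\]
The left side is at most $\sup g\,\|d^+\alpha\|_\omega^2$. Take coordinates centred at $x_0$ in which $J(x_0)$ is standard. Put $\lambda=(|x|^2+\delta^2)^{1/2}$ and $g=C-\chi\lambda^\gamma$, with $\chi$ a cutoff. Then $-i\partial\db g\ge(C^{-1}\chi\lambda^{\gamma-2}-C)\omega_0$ and $|dg|\le C\lambda^{\gamma/2-1}$. Absorb the last integral by Cauchy-Schwarz and let $\delta\to0$.
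\end{proof}

\begin{rmk}
By Lemma \ref{bochner}, a harmonic form has at most half of its mass in a sufficiently small ball. Rellich's theorem then shows that $h^{0,1}$ stays bounded if $\omega_0$ is changed only inside a smaller ball. So Theorem \ref{main} cannot be proved by a local construction.
\end{rmk}

From now until Section \ref{KS} we fix a twisted curve $u:\Sigma\to M$ of positive genus.

\begin{lem}\label{lejmi}
Let $\tau$ be a closed real $2$-form whose class is a multiple of $PD[u]$. There is an exact real form $\tau'$, linear in $\tau$, such that $\tau+\tau'$ is $J$-invariant and $\|\tau'\|_{C^0}\le C\|\tau^{0,2}\|_{C^{1/2}}$.
\end{lem}

\begin{proof}
Consider the operator sending a real anti-invariant form $\psi$ to the anti-invariant part of $dd^*\psi$. It is elliptic and self-adjoint, and its kernel consists of the closed anti-invariant forms \cite{Lej}. Such forms vanish on $u$, so they are orthogonal to $\tau$. Now use the Schauder estimates.
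\end{proof}

\subsection{Coordinates near the curve}

Let $P\subset\Sigma$ be a non-empty finite set containing the critical and the non-injective points of $u$ \cite[Appendix E]{MS}. Put $\Sigma^*=\Sigma\setminus P$, and fix a smooth area form $dA$ on $\Sigma$.

A neighbourhood of an embedded curve is fibred by $J$-holomorphic discs tangent to its normal planes \cite[Lemma 5.4]{T1}. We apply this over $\Sigma^*$, using $\omega_0$ and letting the radii shrink near $P$. The normal bundle is trivial there. So we obtain an embedding $\Psi(z,v)$ of a neighbourhood of $\Sigma^*\times\{0\}\subset\Sigma^*\times\C$ which is $J$-holomorphic in $v$. The vectors of type $(0,1)$ are spanned by $\partial_{\bar v}$ and
\[
\bar X=\partial_{\bar z}+O(|v|)\partial_z-\big(\nu_1v+\nu\bar v+O(|v|^2)\big)\partial_v .
\]
Since $\db$ is surjective on $\Sigma^*$, we can multiply $v$ by a function of $z$ to make $\nu_1=0$.

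We identify $(0,1)$-forms on $\Sigma$ with their coefficients. Computing $[\bar X,\partial_{\bar v}]$ shows that the $(0,1)$-form $\nu$ is, up to a constant, the normal component of $N_J$. Thus \emph{$\nu$ is bounded on $\Sigma$ and is not identically zero}.

Put $\Psi_r(z,v)=\Psi(z,rv)$. As $r\to0$, the structures $\Psi_r^*J$ converge to the structure $J_0$ on $\Sigma^*\times\C$ whose $(1,0)$-forms are spanned by $dz$ and $dv+\bar v\nu$.

\section{Flat coordinates on the normal bundle}\label{flat}

We write $\vartheta''$ for the $(0,1)$-part of a real $1$-form $\vartheta$ on $\Sigma$.

\begin{prop}\label{coords}
Let $\kappa>0$. There is a real harmonic $1$-form $\vartheta_1\ne0$ on $\Sigma$ with the following property. For all small $s>0$ there are smooth functions $h,\mu$ on $\Sigma^*$ such that, with $\vartheta=s^2\vartheta_1$, $\tilde\nu=e^{\bar h-h}\nu$ and $\beta=-\bar\mu\tilde\nu$,
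\begin{equation}\label{hmu}
\db h=\beta-i\vartheta'',\qquad \db\mu=2i\mu\vartheta''-(1-|\mu|^2)\tilde\nu .
\end{equation}
Moreover $|\mu|\le Cs$, $\|\mu\|_{W^{1,p}(\Sigma)}\le C_p$ for $p<\infty$, and
\begin{equation}\label{beta}
\beta=-i\kappa\vartheta''+\beta'+\db\sigma,
\end{equation}
where $\beta'$ is harmonic, $|\beta'|\le Cs^{5/2}$ and $\|\sigma\|_{W^{1,4}}\le Cs$.
\end{prop}

\begin{proof}
Choose a small disc $\Delta\Subset\{\nu\neq0\}$, with a coordinate $z$ such that $dz$ extends to a holomorphic form on $\Sigma$. This uses both hypotheses on the curve. Let $\mu_1=\chi e^{i\operatorname{Re}z}$, where $\chi\in C_c^\infty(\Delta)$ is real and non-zero. Then $\int\bar\mu_1\db\mu_1\wedge dz\ne0$. So the harmonic part of $\bar\mu_1\db\mu_1$ is non-zero, and we write it as $-i\kappa\vartheta_1''$.

Let $\mathcal E$ be a space of smooth $(0,1)$-forms supported in $\Delta$ which maps isomorphically onto $H^{0,1}(\Sigma)$. Every bounded $(0,1)$-form splits as $e=\db\mathcal Ge+\Pi e$, with $\Pi e\in\mathcal E$ and $\mathcal Ge$ vanishing at a fixed point outside $\Delta$. Adding to $\mathcal G$ primitives of the elements of $\mathcal E$ gives a right inverse $\mathcal G^*$ of $\db$ on $\Sigma^*$. Bounded weakly convergent sequences are sent by $\mathcal G$ to uniformly convergent ones, and by $\mathcal G^*$ to locally uniformly convergent ones.

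Fix a small $s$ and let $\zeta\in\mathcal E$, $|\zeta|\le s^{3/2}$. We claim that there are holomorphic functions $F_\zeta$ on $\Sigma^*$, continuous in $\zeta$, for which $e^{\bar F_\zeta-F_\zeta}\nu$ is as close as we wish to $-(s\db\mu_1+\zeta)$ in the weak-$*$ topology, uniformly in $\zeta$.

Indeed, the function $\phi=-(s\db\mu_1+\zeta)/\nu$ is small. So $\phi=\frac14\sum_{j=1}^4e^{i\theta_j}$, where the $\theta_j$ are $\pm\arccos(2\operatorname{Re}\phi)$ and $\frac\pi2\pm\arccos(2\operatorname{Im}\phi)$. Cover most of the area of $\Sigma$ by finitely many small disjoint closed discs in $\Sigma^*$. Divide them into four families, each with weak density close to $\frac14$. By Runge's theorem on open Riemann surfaces \cite{BS}, for each disc there is a holomorphic function close to $1$ on it and close to $0$ on the others. Let $F_\zeta$ be the linear combination of these functions in which a disc of the $j$th family has coefficient $-\frac i2\theta_j$, evaluated at its centre. This proves the claim.

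Now consider the triples $(\mu,\beta,\zeta)$ with
\[
|\mu-s\mu_1|\le s^{3/2},\quad \|\mu\|_{W^{1,4}}\le C_0,\quad |\beta|\le C_0s,\quad|\zeta|\le s^{3/2},
\]
where $C_0$ is large. They form a compact convex set, with the uniform topology on $\mu$ and the weak-$*$ topology on $\beta$. Put $h=\mathcal G^*(\beta-i\vartheta'')+F_\zeta$, and let $e$ be the right side of the second equation in \eqref{hmu}. The map
\[
(\mu,\beta,\zeta)\mapsto(\mathcal Ge,\ -\bar\mu\tilde\nu,\ \zeta-\Pi e)
\]
is continuous. The function $h-F_\zeta$ is $O(s)$ on $\Delta$, and the factors multiplying $e^{\bar F_\zeta-F_\zeta}\nu$ range over a compact subset of $L^1$. So, for a good enough choice of $F_\zeta$, the forms $e$ and $-\bar\mu\tilde\nu$ are arbitrarily weakly close to
\[
s\db\mu_1+\zeta+O(s^2)\qquad\text{and}\qquad s^2\bar\mu_1\db\mu_1+O(s^{5/2}).
\]
Hence the set is mapped into itself, and Schauder's theorem gives a fixed point. At the fixed point $\Pi e=0$, so \eqref{hmu} holds, and $h,\mu$ are smooth on $\Sigma^*$ by elliptic regularity. The bounds on $\mu$ follow from $\mu=\mathcal Ge$, and \eqref{beta} is the Hodge decomposition of $\beta$.
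\end{proof}

Define a new fibre coordinate $Y$ by $v=e^h(Y+\mu\bar Y)$. Locally write $\vartheta=dx$ and put $y=e^{-ix}Y$, so that $y$ is defined up to a constant rotation. Equations \eqref{hmu} say that
\[
dv+\bar v\nu\equiv e^{h+ix}(dy+e^{-2ix}\mu\,d\bar y)\pmod{dz}.
\]
In formulas involving $y$ we abbreviate $e^{-2ix}\mu$ to $\mu$. Until the end of Section \ref{normal}, $\partial_z$ and $\partial_{\bar z}$ are taken at fixed $y$. The $(1,0)$-vectors of $J_0$ are then spanned by $\partial_z$ and $V=\partial_y-\bar\mu\partial_{\bar y}$, and $\beta=\bar\mu\mu_{\bar z}/(1-|\mu|^2)$.

For a $(0,1)$-form $\alpha$ put $A=\alpha(\bar V)$, $A'=A/(1-|\mu|^2)$ and $B=\alpha(\partial_{\bar z})$. Then
\begin{equation}\label{dalpha}
\begin{gathered}
d\alpha(\partial_{\bar z},\bar V)=\partial_{\bar z}A+\beta A-\bar VB,\qquad d\alpha(V,\bar V)=VA,\qquad d\alpha(\partial_z,\partial_{\bar z})=\partial_zB,\\
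d\alpha(\partial_z,\bar V)=(1-|\mu|^2)(\partial_z-\bar\beta)A',\qquad d\alpha(V,\partial_{\bar z})=VB-\overline{\mu_z}A'.
\end{gathered}
\end{equation}

\section{Solving the equations on a fibre}\label{fibre}

We first discard $\mu$ but keep the drift $-i\kappa\vartheta''$. In this section and in Section \ref{forms}, $\partial$ and $\db$ refer to the integrable structure on $\Sigma\times\C$ with holomorphic coordinates $(z,y)$.

Let $Y=e^{t+i\psi}$ and $\jb Y=(1+|Y|^2)^{1/2}$, and let $w>0$ be a radial function of $Y$. For functions $f$ and $\varphi$ of $Y$ alone, put
\[
m_0=\vartheta\wedge*\vartheta,\qquad \tau^0=\tfrac i2w\,dy\wedge d\bar y,\qquad \alpha_f=\db f-i\kappa f\vartheta''.
\]
In a coordinate with $\operatorname{Re}dz=\vartheta$, both $\partial_z$ and $\partial_{\bar z}$ act on such functions as $\frac12\partial_\psi$. It follows that
\begin{equation}\label{PQ}
(m_0+\tau^0+i\partial\db\varphi)\wedge\partial\alpha_f=(\mathcal Pf+\mathcal Q_\varphi f)\,m_0\wedge dy\wedge d\bar y .
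\end{equation}
Here $4\mathcal P=\Delta+w(\partial_\psi^2-i\kappa\partial_\psi)$, and $\mathcal Q_\varphi$ is an operator on $\C$ which is linear in $\varphi$ and independent of $\vartheta$. For $f=g(t)e^{il\psi}$ and $W=e^{2t}w$, the equation $\mathcal Pf=0$ is the ODE
\begin{equation}\label{ode}
-g''+l^2g=l(\kappa-l)Wg .
\end{equation}

\subsection{Lattice points on a circle}

\begin{lem}\label{circle}
For every $n\geq2$ we can choose $\kappa$, $w$ and a set $S$ of $n$ integers in $(0,\kappa)$ so that the following hold.
\begin{enumerate}
\item The differences $k-l$, for $k\ne l$ in $S$, are pairwise distinct.
\item The solutions of $\mathcal Pf=0$ with $\nabla f\in L^2$ have a basis consisting of $1$ and functions $f_l=g_l(t)e^{il\psi}$, $l\in S$, with $g_l$ real.
\item $w(Y)=\int\lambda^{-2}w_c(Y/\lambda)\,d\mathsf n(\lambda)$. Here $w_c\ge0$ is smooth, radial and compactly supported, with $w_c(0)>0$. The measure $\mathsf n$ on $[1,\infty)$ is the unit mass at $1$ plus a positive multiple of $\lambda^{-2}d\lambda$.
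\end{enumerate}
In particular, $w$ is a positive multiple of $|Y|^{-3}$ for large $|Y|$.
\end{lem}

\begin{proof}
For $l\notin(0,\kappa)$, the only finite energy solutions are the constants, with $l=0$. For the other $l$, start with the round sphere $w=4\jb Y^{-4}$. Then \eqref{ode} has a solution in $H^1(\mathbb R)$ exactly when $l(\kappa-l)=j(j+1)$ for an integer $j\ge l$, that is,
\[
(\kappa-2l)^2+(2j+1)^2=\kappa^2+1 .
\]
Take $\kappa$ even with $\kappa^2+1$ divisible by a high power of $5$. Its prime factors are all $1$ mod $4$, so it has many representations $a^2+b^2$ with $a\ge0$ even and $b>0$ odd. Each one with $a\ne\kappa$ gives a solution $l=(\kappa-a)/2$, $j=(b-1)/2$, and $j\geq l$ because $a+b>\kappa$. From these resonant values of $l$, choose $S$ satisfying (1) greedily.

For each resonant $l$, the number $l(\kappa-l)$ is a simple eigenvalue of $-g''+l^2g=qWg$. It is a $C^1$ function of $W\in C_0(\mathbb R)$, with derivative a non-zero multiple of $\int\dot Wg_l^2\,dt$. The functions $g_l^2$ are analytic and decay at different rates, so they are independent on $[-1,1]$.

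Now cut $W$ off at large $t$ and add the tail required by (3) with a small coefficient. This is a uniformly small change. By the implicit function theorem, a further small change of $w_c$ in $|t|\le1$ restores the eigenvalues with $l\in S$ and moves the other resonant ones. The finitely many non-resonant $l$ remain non-resonant.
\end{proof}

\subsection{Perturbing the equation}

Let $\Xi=\{\xi\in\C^S:\sum\xi_l=0\}$. Our symplectic forms will depend on a parameter $T\in\operatorname{Hom}(\Xi,\C^S)$.

\begin{prop}\label{trans}
There are a real-linear map $T\mapsto\varphi_T\in C_c^\infty(\C,\mathbb R)$, a linear map $\eta\mapsto\rho_\eta$ from $\C^S$ to $C_c^\infty(\C)$, and smooth functions $f_{T,\xi}$, affine in $T$ and linear in $\xi\in\Xi$, such that $f_{0,\xi}=\sum\xi_lf_l$, $\nabla^jf_{T,\xi}=O(\jb Y^{-1-j})$ and
\[
(\mathcal P+\mathcal Q_{\varphi_T})f_{T,\xi}=\rho_{T\xi}+O(|T|^2|\xi|).
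\]
The error is supported in a fixed compact set.
\end{prop}

\begin{proof}
Since $\db\partial\alpha_f=i\kappa\vartheta''\wedge\partial\alpha_f$, we have $\partial\db(f'\partial\alpha_f)=\partial(\db f'+i\kappa f'\vartheta'')\wedge\partial\alpha_f$ for any function $f'$. Integrating by parts on $\Sigma\times\C$ gives $\int\mathcal Q_\varphi f=0$. It also gives, up to a constant factor,
\[
\int_\C\bar f_k\,\mathcal Q_\varphi f_l=\int\varphi\,G_{kl}(t)e^{i(l-k)\psi}\,dt\,d\psi,
\]
where
\begin{align*}
G_{kl}={}&l(\kappa-k)(g_l'-lg_l)(g_k'-kg_k)+k(\kappa-l)(g_l'+lg_l)(g_k'+kg_k)\\
&-2kl(\kappa-k)(\kappa-l)Wg_kg_l .
\end{align*}
As $t\to\pm\infty$ we have $g_l'/g_l\to\mp l$. So $G_{kl}/(4kl\,g_kg_l)$ tends to $l(\kappa-k)$ at $+\infty$ and to $k(\kappa-l)$ at $-\infty$. For $k\ne l$ these positive numbers differ, and hence $G_{kl}$ and $G_{lk}$ are linearly independent.

The entries $(k,l)$ and $(l,k)$ only see the Fourier modes $\pm(k-l)$ of $\varphi$. By Lemma \ref{circle}(1), a real $\varphi\in C_c^\infty(\C\setminus0)$ can therefore produce any complex matrix with zero diagonal. Every $T$ extends uniquely to such a matrix. This defines $\varphi_T$, with $\int\bar f_k\mathcal Q_{\varphi_T}f_{0,\xi}=(T\xi)_k$.

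Choose $\rho_k\in C_c^\infty(\C\setminus0)$ in the $k$th Fourier mode with $\int\bar f_k\rho_k=1$, and put $\rho_\eta=\sum\eta_k\rho_k$. Then $\rho_{T\xi}-\mathcal Q_{\varphi_T}f_{0,\xi}$ has finitely many modes and is orthogonal to $1$ and to every $f_k$. So it equals $\mathcal P\dot f$, where the $l$th mode of $\dot f$ decays like $|Y|^{-|l|}$ and the zero mode vanishes near infinity. Take $f_{T,\xi}=f_{0,\xi}+\dot f$.
\end{proof}

\section{Solving the equations on the normal bundle}\label{normal}

Fix the data of Section \ref{fibre}, apply Proposition \ref{coords} with this $\kappa$, and put $\epsilon=s^2$. We take $|T|\le T_0\le1$. Constants in this section are independent of $s$ and $T_0$.

\subsection{The symplectic forms}\label{forms}

The form $\tau^0$ is $J_0$-invariant, but $i\partial\db\varphi(\partial_{\bar z},\bar V)=i\mu\varphi_{y\bar z}$. Let $R=i\mu\bar V^{-1}\partial_y$, a singular integral operator on each fibre, and put $\Gamma(\varphi)=R\varphi_{\bar z}\,d\bar z$. Then $i\partial\db\varphi+d(\Gamma+\bar\Gamma)$ is $J_0$-invariant for any real decaying $\varphi(z,Y)$. For $\varphi=\varphi_T$ the horizontal component of this form is too large compared with $m_0$, so we correct it three times.

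Put $\varphi_0=\varphi_T$ and $\Gamma_j=\Gamma(\varphi_j)$. For each fixed $Y$, let $\varphi_{j+1}$ be the solution with mean zero of
\[
i\partial_\Sigma\db_\Sigma\varphi_{j+1}=-d_\Sigma(\Gamma_j+\bar\Gamma_j).
\]
Here $d_\Sigma$ is the derivative at fixed $Y$, and the derivative at fixed $y$ is $d_\Sigma+\vartheta\wedge\partial_\psi$. Define
\[
\tau_T=\tau^0+\sum_{j=0}^3\big(i\partial\db\varphi_j+d(\Gamma_j+\bar\Gamma_j)\big).
\]
This form is closed, $J_0$-invariant, smooth over $\Sigma^*$, and affine in $T$.

Say that $f$ has \emph{order $j$} if, for all $p<\infty$, $0<a<2$ and $k\ge0$,
\[
\Big\|\sup_Y\jb Y^{a+k}|\nabla_Y^kf|\Big\|_{L^p(\Sigma)}\le Cs^j|T|.
\]
Singular integrals on $\C$ preserve these rates of decay. So $R$ raises the order by one, and $d_\Sigma R$ preserves it. The elliptic $L^p$ estimates on $\Sigma$ also respect orders: apply them for each $Y$, and then use Sobolev's inequality on dyadic annuli in $Y$.

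Now $\partial_{\bar z}\varphi_0$ and its derivatives have order $2$. By induction, $\Gamma_j$, $\varphi_{j+1}$ and $d_\Sigma\varphi_{j+1}$ have order $3+j$, while $\nabla_\Sigma\Gamma_j$ and $\nabla_\Sigma^2\varphi_{j+1}$ have order $2+j$. Thus the horizontal component of $\tau_T-\tau^0-i\partial\db\varphi_T$ has order $5$. Its mixed and vertical components have order $3$, the latter also with $p=\infty$.

Choose $\phi\ge1$, smooth on $\Sigma^*$ with $\|\phi\|_{L^4}\le C$, such that $s^5\phi^2|T|$ and $s^3\phi|T|$ dominate these horizontal and mixed components in the finitely many seminorms used below. Put
\[
m=m_0+s^{9/2}\phi^2dA,\qquad \Omega_T=m+\tau_T,\qquad \Omega_T^0=m+\tau^0+i\partial\db\varphi_T .
\]
Then $\|m-m_0\|_{L^2}=o(\epsilon^2)$. We also write $m$ for its coefficient with respect to $\frac i2dz\wedge d\bar z$.

Let $\Omega_{j\bar k}$ be the Hermitian matrix of $\Omega_T$ in the frame $\partial_z,V$. For $k=0,1$ and $\delta=C|T|$,
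\begin{equation}\label{coef}
\begin{gathered}
|\nabla_y^k(\Omega_{1\bar1}-m)|\le\delta m\jb y^{-k},\qquad |\nabla_y^k\Omega_{1\bar2}|\le\delta\sqrt m\,\jb y^{-5/2-k},\\
\Big|\nabla_y^k\Big(\frac{\Omega_{2\bar2}}{1-|\mu|^2}-w\Big)\Big|\le\delta\jb y^{-7/2-k}.
\end{gathered}
\end{equation}
In particular $\frac12m+\tau_T>0$ if $T_0$ is small. The differences between these three coefficients and those of $\Omega_T^0$, computed with $\mu=0$, obey the same bounds with $\delta=Cs^{1/2}$.

\subsection{The estimate}

Replace the components $A,B$ of a $(0,1)$-form by
\[
a=e^\sigma A,\qquad b=\frac{\Omega_{2\bar2}B-\Omega_{2\bar1}A}{(1-|\mu|^2)w}.
\]
We use \eqref{beta}, \eqref{dalpha} and $\Omega_T\wedge d\alpha=d(\Omega_T\wedge\alpha)$. After multiplying its first component by $e^\sigma$, the operator $D_{\Omega_T}$ becomes
\[
\mathcal D_T(a,b)=\Big(\partial_{\bar z}a+(\beta'-i\kappa\vartheta'')a-e^\sigma\bar VB,\ \ w\partial_zb+\frac{V(\Omega_{1\bar1}A-\Omega_{1\bar2}B)}{1-|\mu|^2}\Big).
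\]
The point of these unknowns is that no coefficient is differentiated along $\Sigma$. Let $\mathcal D_T^0$ be the same operator with $\mu=\sigma=\beta'=0$ and with $\Omega_T^0$ in place of $\Omega_T$.

On the target we use the norm $(\int|e_1|^2+|e_2|^2/mw)^{1/2}$, which is uniformly equivalent to $\|\cdot\|_{\Omega_T}$. Let $\mathbf H$ be the space of pairs on $\Sigma\times\C$ for which
\[
\|(a,b)\|_{\mathbf H}^2=\int|\partial_{\bar z}a|^2+|\nabla_yb|^2+\frac mw\Big(|\nabla_ya|^2+\frac{|a|^2}{\jb y^2}\Big)+\frac wm|\partial_zb|^2+w|b|^2+\epsilon^2|a|^2
\]
is finite. The last term is integrated against $dA$, and the others are independent of the coordinate $z$. Since $w\asymp\jb y^{-3}$, the bounds \eqref{coef} give, as operators on $\mathbf H$,
\begin{equation}\label{pert}
\|\mathcal D_T-\mathcal D_T^0\|\le Cs^{1/2},\qquad\|\mathcal D_T^0-\mathcal D_0^0\|\le C|T|.
\end{equation}

We need the following inequality, valid for all $a\in L^2(\C)$:
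\begin{equation}\label{hardy}
\int\jb y^3|\nabla a|^2+\jb y|a|^2\le C\int\jb y^3|\partial_ya|^2 .
\end{equation}
To see this, put $y=e^{t+i\theta}$ and expand $e^{t/2}\bar ya$ in a Fourier series in $\theta$. On the $j$th mode, $\partial_y$ becomes $\partial_t+j-\frac12$, which is invertible on $L^2(\mathbb R)$. A homogeneous solution $\bar ya=e^{-jt+ij\theta}$ cannot occur, because $e^{-jt}\notin L^2(dt)+L^2(e^tdt)$ for $j\in\mathbb Z$. This proves \eqref{hardy} with $|y|$ in place of $\jb y$. Then add $\int|\nabla a|^2=4\int|\partial_ya|^2$ and use Poincar\'e's inequality near $0$. By a linear change of variable, \eqref{hardy} also holds with $V$ in place of $\partial_y$.

Fix a map $\ell$ with values in $\C^S$, given by integrating $a$ against functions in $C_c^\infty(\Sigma^*\times\C)$ of the variables $(z,Y)$, such that $\ell(\partial_{\bar Y}\sum\xi_lf_l)=\xi$. We also write $\ell(\alpha)$ for $\ell(a)$; it depends only on the restriction of $\alpha$ to the fibres. Put $e_\eta=(0,m_0\rho_\eta)$.

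\begin{lem}\label{est}
Let $s$ and $T_0$ be small. Suppose $x=(a,b)\in\mathbf H$, $\ell(a)=0$, and the $(0,1)$-form $\int_\C wb$ on $\Sigma$ has zero harmonic part. Then
\[
\|x\|_{\mathbf H}+\epsilon|\eta|\le C\|\mathcal D_Tx-e_\eta\|\qquad\text{for all }\eta\in\C^S.
\]
\end{lem}

\begin{proof}
By \eqref{pert} it suffices to treat $\mathcal D_0^0$. In
\[
\int|\partial_{\bar z}a-\partial_{\bar y}b|^2+\frac{|w\partial_zb+m\partial_ya|^2}{mw}
\]
the cross terms cancel on integrating by parts. This is justified by cutting off and mollifying $a$ in $y$. With \eqref{hardy} we get
\begin{equation}\label{gard}
\|x\|_{\mathbf H}^2\le C\Big(\|\mathcal D^0_0x\|^2+\int\epsilon^2|a|^2+w|b|^2\Big).
\end{equation}
Suppose that $\|x\|_{\mathbf H}+\epsilon|\eta|=\epsilon$ and $\|\mathcal D_0^0x-e_\eta\|=o(\epsilon)$ along a sequence $s\to0$. We work in the coordinates $(z,Y)$ and pass to subsequences.

Away from the zeros of $\vartheta_1$ we have $m\ge\epsilon^2/C$. There $a$ is locally bounded in $H^1$, $\int\jb Y|a|^2$ is bounded, and $d_\Sigma a\to0$. No mass collects at the zeros, because $z\mapsto\|a(z,\cdot)\|_{L^2}$ is bounded in $H^1(\Sigma)$. So $a$ converges in $L^2$ to a function $a_\infty(Y)$.

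Next, $b/\epsilon$ and $\nabla_Yb/\epsilon$ are bounded in $L^2(w)$ and $L^2$ respectively, and on a fibre these two bounds give compactness in $L^2(w)$. Also $\|\sqrt m\|_{L^4}=O(\epsilon)$. So if we integrate $b/\epsilon$ against a test function of $Y$, then $\partial_\Sigma$ of the result tends to $0$ in $L^{4/3}(\Sigma)$. Hence $b/\epsilon$ converges in $L^2(w)$ to some $b_\infty$ which is harmonic on $\Sigma$ for each $Y$.

Write $a_\infty=\partial_{\bar Y}f$ with $\nabla f\in L^2$. Divide the first equation by $\epsilon$ and take its harmonic part. In the limit, $b_\infty-(\partial_\psi-i\kappa)f\,\vartheta_1''$ is holomorphic in $Y$. Each of its Fourier modes has finite energy, so it is constant in $Y$. Divide the second equation by $\epsilon^2$ and integrate over $\Sigma$. In the limit we obtain $\mathcal Pf=\rho_{\eta_\infty}$.

Pairing with the $f_k$ gives $\eta_\infty=0$. Lemma \ref{circle}(2) and the two side conditions then give $a_\infty=0$ and $b_\infty=0$. This contradicts \eqref{gard} and the normalisation.
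\end{proof}

Put $\tau^c=\frac i2w_c\,dy\wedge d\bar y$. The next statement collects what we need from the normal bundle.

\begin{prop}\label{model}
We can fix $T_0$, $s$ and $\lambda_0>0$, and cut $e_\eta$ off near $P$, so that the following hold for $|T|\le T_0$.
\begin{enumerate}
\item There are smooth $(0,1)$-forms $\alpha_{T,\xi}$, smooth in $T$, linear in $\xi\in\Xi$, and supported in a fixed compact subset of $\Sigma^*\times\C$, with
\[
\|D_{\Omega_T}\alpha_{T,\xi}-e_{T\xi}\|_{\Omega_T}\le\tfrac14\lambda_0T_0|\xi|,\qquad|\ell(\alpha_{T,\xi})-\xi|\le\tfrac12|\xi| .
\]
\item Let $\alpha\in L^2_{loc}$ be a $(0,1)$-form on $\Sigma^*\times\C$ with $A\in L^2(\Sigma\times\C)$, $\|d\alpha\|_{\Omega_T}<\infty$, $\ell(\alpha)=0$ and $\int d\alpha\wedge\tau^c=0$. Then $\|D_{\Omega_T}\alpha-e_\eta\|_{\Omega_T}\ge2\lambda_0|\eta|$. If the left side vanishes, then $A=0$.
\end{enumerate}
\end{prop}

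\begin{proof}
(2) We reduce to Lemma \ref{est}, which gives the result with $\lambda_0=\epsilon/C$. Recall that the equation $\partial_zF=G$ extends across isolated points if $F\in L^2$ and $G\in L^1$.

As $\beta$ is bounded, \eqref{dalpha} gives $\partial_zA'\in L^2$. Hence $A'$, $A$ and $a$ lie in $H^1(\Sigma;L^2)\subset L^4(\Sigma;L^2)$. Then \eqref{dalpha} gives $\nabla_yB\in L^2$, and \eqref{hardy} controls the weighted norms of $A$.

The form $B_0=\int_\C w_cB$ has $\partial_zB_0\in L^2(1/m)\subset L^{4/3}$, with integral zero. So, after subtracting from $\alpha$ an antiholomorphic form on $\Sigma^*$, we have $B_0\in L^2$. This changes neither $A$ nor $d\alpha$. Poincar\'e's inequality on the fibres now gives $\int w|B|^2<\infty$, and the second component of $\mathcal D_T$ controls $\partial_zb$. Thus $(a,b)\in\mathbf H$. Subtracting a harmonic form on $\Sigma$ arranges the remaining side condition.

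(1) Let $x=(a,b)$ be the unknowns of $\alpha_{f_{T,\xi}}$, computed with $\mu=\sigma=0$ and $\Omega_T^0$. Then $\|x\|_{\mathbf H}\le C\epsilon|\xi|$. By \eqref{PQ} and Proposition \ref{trans},
\[
\mathcal D_T^0x=e_{T\xi}+(0,(m-m_0)\partial_ya)+O(\epsilon T_0^2|\xi|).
\]
The middle term has squared norm at most $C|\xi|^2\int(m-m_0)=o(\epsilon^2)|\xi|^2$. By \eqref{pert}, $\|\mathcal D_Tx-e_{T\xi}\|\le\epsilon(CT_0^2+o(1))|\xi|$. Also $\ell(a)=\xi+O(T_0|\xi|)$. So we choose first $T_0$ and then $s$ small.

Finally, cut $x$ off at large $|Y|$, and cut $x$ and $e_\eta$ off logarithmically near $P$. These changes are arbitrarily small in norm.
\end{proof}

\section{Concentrating the symplectic form}\label{conc}

We return to the coordinates $(z,v)$ on $M$, and put $\varrho=(|v|^2+r^2)^{1/2}$. In this section $O(\cdot)$ refers to $r\to0$ in a tube $|v|\le r_0$ over a compact subset of $\Sigma^*$. Such bounds are understood to persist under $\partial_z$, $\varrho\partial_v$ and their conjugates. The symbol $o(1)$ means uniformly small with respect to $\omega_0$. The horizontal, mixed and vertical components of a $2$-form are taken in the frame $X,\partial_v$.

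\begin{lem}\label{corr}
Let $\varpi_r$ be closed real $2$-forms on $M$ whose classes are multiples of $PD[u]$. Suppose their $(0,2)$-parts $Q$ are supported in a fixed tube, with $Q=O(r^{3/4}\varrho^{-7/4})$. Then they can be made $J$-invariant by adding exact forms, linear in $\varpi_r$. Up to $o(1)$, the added forms are supported in the tube, with horizontal, mixed and vertical components
\[
O((r/\varrho)^{3/4}),\qquad O(r^{3/4}\varrho^{-7/4}),\qquad0 .
\]
Over an open subset of $\Sigma^*$ where $Q=O((r/\varrho)^{3/4})$, these improve to $0$, $O((r/\varrho)^{3/4})$, $0$.
\end{lem}

\begin{proof}
Let $\mathsf b$ be the Cauchy transform in $v$ of $Q=\varpi_r(\bar X,\partial_{\bar v})$, cut off near $|v|=r_0$. If $Q=O(\varrho^{-a})$ with $0<a<2$, then $\nabla_v\mathsf b=O(\varrho^{-a})$. Moreover $\mathsf b=O(\varrho^{1-a})$ for $a>1$, and $\mathsf b=O(1)$ for $a<1$.

Let $\Gamma$ be the $(0,1)$-form with $\Gamma(\bar X)=\mathsf b$ and $\Gamma(\partial_{\bar v})=0$. Then $d(\Gamma+\bar\Gamma)$ vanishes on the fibres, and its $(0,2)$-part is $-\partial_{\bar v}\mathsf b+O(\mathsf b)$. Adding it reduces $Q$ to $O((r/\varrho)^{3/4})$. A second such step reduces $Q$ to $O(r^{3/4})$, with bounded gradient. This tends to zero in $C^{1/2}$, and Lemma \ref{lejmi} removes it. Both steps act fibre by fibre, which gives the last assertion.
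\end{proof}

\begin{prop}\label{tube}
Let $K'\subset\Sigma^*$ be compact. There are closed $J$-invariant forms $\tau_{T,r}$ on $M$, affine in $T$ and all in the same cohomology class, with the following properties as $r\to0$.
\begin{enumerate}
\item $\tau_{T,r}\to0$ locally uniformly off $u(\Sigma)$, and $\Psi_r^*\tau_{T,r}\to\tau_T$ locally uniformly on $K'\times\C$.
\item Over any compact subset of $\Sigma^*$, and up to $o(1)$, the horizontal and mixed components are $O((r/\varrho)^{3/4})$ and $O(r^{3/4}\varrho^{-7/4})$. The vertical component is positive and comparable to $r\varrho^{-3}$.
\item Outside a tube over some compact $K''\subset\Sigma^*$, we have $\tau_{T,r}\ge-o(1)\omega_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\in P$, the implicit function theorem gives a small disc $\Delta_p\ni p$, disjoint from $K'$, and a smooth family of $J$-holomorphic maps $u_x:\Delta_p\to M$ for small $x\in\mathbb R^4$. We can arrange that $u_0=u$ and that each $x\mapsto u_x(z)$ is a local diffeomorphism.

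Average the currents of the discs $u_{rx}$ against a non-negative bump function of $x$, positive at $0$ and with integral $\int_\C\tau^c$. Away from the boundaries of the discs, the result is a smooth, closed, non-negative $(1,1)$-form. Over any compact annulus in $\Delta_p\setminus p$, its pullback by $\Psi_r$ is smooth up to $r=0$, has compact vertical support, and is positive on the fibres at $v=0$.

Over such an annulus, this pullback differs from $\tau^c$ by the differential of a form with compact vertical support, since the fibre integrals agree. Cutting off this primitive joins the averaged forms to $(\Psi_r)_*\tau^c$. On each fibre the joined form is a convex combination of the two. We obtain closed forms $\varpi_r^0$ on $M$, for $r\le r_1$, in a fixed multiple of $PD[u]$. Where several branches of the curve meet, their forms are added.

Now consider $\int\varpi^0_{\min(\lambda r,r_1)}\,d\mathsf n(\lambda)$. Up to $O(r)$, its horizontal and mixed components are $O(r\varrho^{-1})$ and $O(r\varrho^{-2})$, and its vertical component is comparable to $r\varrho^{-3}$. Near $K'$ it equals $(\Psi_r)_*\tau^0+O(r)$, by Lemma \ref{circle}(3).

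Push forward by $\Psi_r$ the primitive $\sum_j(\frac i2(\db-\partial)\varphi_j+\Gamma_j+\bar\Gamma_j)$ of $\tau_T-\tau^0$. Cut it off near $|v|=r_0$ and just outside $K'$, and add its differential. By \eqref{coef} and the decay of $\varphi_j$ and $\Gamma_j$, the same bounds still hold.

The resulting form is $J$-invariant and non-negative outside a tube. Near $K'$ it is $(\Psi_r)_*\tau_T+O(r)$. There $Q=O(r/\varrho)$, because $\tau_T$ is $J_0$-invariant and $\bar X$ differs from its counterpart for $J_0$ by $O(|v|)\partial_z+O(|v|^2)\partial_v$. Now apply Lemma \ref{corr}.
\end{proof}

By (2) and Cauchy-Schwarz, $\tau_{T,r}$ is bounded below by half of its vertical component, minus a horizontal term of size $C(r/\varrho)^{1/2}$, up to $o(1)$. We write $\tau_*$ for one fixed member of this family.

Next we move the area of the curve towards $P$.

\begin{lem}\label{sweep}
Let $\omega$ be a compatible form, and let $G\in C_c^\infty(\Sigma^*,\mathbb R)$ satisfy $u^*\omega+i\partial\db G>0$ on $\Sigma^*$. On any compact subset of $\Sigma^*$, this form is a uniform limit of pullbacks of compatible forms cohomologous to $\omega$.
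\end{lem}

\begin{proof}
Let $\chi_\Lambda(v)=\chi(\log|v|/\Lambda)$, where $\chi$ decreases from $1$ to $0$ on $[0,1]$. Let $\hat\chi_\Lambda(v)$ be its mean over the disc of radius $|v|$, and put $\mathsf b=(\chi_\Lambda-\hat\chi_\Lambda)\bar v/v$. Then $\partial_{\bar v}\mathsf b=\partial_v\chi_\Lambda$. Also $|\mathsf b|\le C\Lambda^{-1}\min(1,e^{2\Lambda}|v|^{-2})$, with corresponding bounds for derivatives. Using the operators of $J_0$, the form
\[
\tfrac i2(\db-\partial)(G\chi_\Lambda)+2\operatorname{Re}(iG\mathsf b\nu)
\]
has $J_0$-invariant differential, since the two terms contribute $\pm iG\nu\,\partial_v\chi_\Lambda$ to the $(0,2)$-part.

Push this form forward by $\Psi_r$, cut it off near $|v|=r_0$, and apply Lemma \ref{corr} to its differential. We get an exact $J$-invariant form $\tau'$. Put $r'=e^\Lambda r$. The horizontal, mixed and vertical components of $\tau'$ are
\[
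\chi_\Lambda(v/r)\,i\partial\db G+O(\Lambda^{-1}),\qquad O\big(\Lambda^{-1}\varrho^{-1}\min(1,r'/\varrho)^2\big),\qquad O(\Lambda^{-2}\varrho^{-2}),
\]
and the last is supported in $|v|\le r'$. The constants are independent of $\Lambda$. We have omitted terms $o(1)$ and a mixed term $O_\Lambda((r/\varrho)^{3/4})$, which are negligible below as $r\to0$.

The average $\bar\tau=\Lambda^{-1}\int_0^\Lambda\tau_{0,e^\lambda r}\,d\lambda$ is bounded below by $-C\omega_0$ plus a vertical term of size $C^{-1}\Lambda^{-1}\varrho^{-2}\min(1,r'/\varrho)$. Consider
\[
\omega+\tau'+c'(\bar\tau-\tau_*),
\]
choosing $c'$ small, then $\Lambda$ large, and then $r$ small. The vertical term absorbs the mixed and vertical components of $\tau'$ at a horizontal cost $C/(c'\Lambda)$.

For $|v|\le r'$ the vertical term tends to infinity, and the horizontal component is close to a convex combination of $u^*\omega$ and $u^*\omega+i\partial\db G$. Elsewhere the form is bounded below by a small perturbation of $\omega$. So it is positive, and its pullback is as required.
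\end{proof}

\begin{prop}\label{real}
Let $K\subset\Sigma^*$ be compact and let $k\ge2$. There are $c>0$, a compatible form $\omega_1$ with $h^{0,1}_{\omega_1}\le h^{0,1}_{\omega_0}$, and, for small $r$, forms $\omega_{T,r}\in\mathcal K$ affine in $T$, with the following properties as $r\to0$.
\begin{enumerate}
\item $\omega_{T,r}\to\omega_1$ locally uniformly off $u(\Sigma)$.
\item $c^{-1}\Psi_r^*\omega_{T,r}\to m_k+\tau_T$ locally uniformly on $K\times\C$, where $|m_k/m-1|\le1/k$.
\item Over $K$, the metric of $\omega_{T,r}$ is equivalent to $|dz|^2+(1+r\varrho^{-3})|dv|^2$, uniformly in $r$. On $r^{3/4}\le|v|\le r^{1/2}$ it is within a factor $1+o(1)$ of a metric of the form $g_1|dz|^2+g_2|dv|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on $K$, with compact support $K'\subset\Sigma^*$, and apply Proposition \ref{tube}. For small $c$, the form $\omega_c=\omega_0-c\tau_*$ is compatible and $cm<u^*\omega_c$ on $K'$. Also $h^{0,1}_{\omega_c}\le h^{0,1}_{\omega_0}$, by semicontinuity.

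Solve $i\partial\db G_1=\chi(cm-u^*\omega_c)+c_1\sum_{p\in P}\delta_p$ on $\Sigma$, with the appropriate constant $c_1>0$. Then $G_1\to-\infty$ at $P$. Let $G$ be a smooth convex non-decreasing function of $G_1$ which vanishes near $-\infty$ and has slope $1$ on $G_1(K')$. The form $u^*\omega_c+i\partial\db G$ equals $cm$ on $K$, is at least $cm$ on $K'$, and is at least $u^*\omega_c$ elsewhere.

By Lemma \ref{sweep}, we can approximate it on $K'\cup K''$ by $u^*\omega_1$, with $\omega_1$ cohomologous to $\omega_c$. The operator $D_\omega$ is affine along the segment from $\omega_c$ to $\omega_1$, so its kernel has minimal dimension except at finitely many points. Moving $\omega_1$ slightly, we get $h^{0,1}_{\omega_1}\le h^{0,1}_{\omega_0}$.

Put $\omega_{T,r}=\omega_1+c\tau_{T,r}$, which is cohomologous to $\omega_0$. By Proposition \ref{tube}, it is positive outside the tube over $K''$, and also for $\varrho\ge Rr$ with $R$ large. For $\varrho\le Rr$, its pullback by $\Psi_r$ is $u^*\omega_1+c\Psi_r^*\tau_{T,r}+o(1)$. This is positive over $K'$ because $\frac12m+\tau_T>0$. It is positive over $K''\setminus K'$ because $u^*\omega_1\ge\frac12u^*\omega_0$ there, and $c$ was chosen after $\tau_{T,r}$.

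The three properties follow from the same bounds. For the last one, note that $r\varrho^{-3}\to\infty$ and $r/\varrho\to0$ in the stated range.
\end{proof}

\section{Counting the size of $h^{0,1}$}\label{count}

By Lemma \ref{bochner}, there is a neighbourhood $U$ of $u(P)$ such that
\begin{equation}\label{balls}
\int_U|\alpha|^2\le\tfrac14(\|\alpha\|+\|D_\omega\alpha\|_\omega)^2
\end{equation}
for all $\omega$ and $\alpha$. Let $\Sigma_0$ be the complement of small discs around $P$ whose closures are mapped into $U$. These choices are independent of $n$.

Let $K_k$ be the complements of smaller discs, shrinking to $P$ as $k\to\infty$. Apply Proposition \ref{real} to $K_k$, and put $\omega=c^{-1}\omega_{T,r}$ and $D=D_\omega$. We move $e_\eta$ to $M$ by $\Psi_r$.

Let $\mathcal C\subset\Sigma^*\times\C$ be a compact set containing the supports of all $e_\eta$ and $\alpha_{T,\xi}$. Let $\|\cdot\|_*$ be the norm $\|\cdot\|_\omega$ with the extra weight $r^{-1}$ outside $\Psi_r(\mathcal C)$. With $L=\log(1/r)$, define a function on $\Sigma_0$ by integration over the fibres:
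\[
\Phi_\alpha(z)=L^{-1/2}\int_{r^{3/4}\le|v|\le r^{1/2}}d\log|v|\wedge\alpha .
\]
Let $\mathcal X$ be the space of $(0,1)$-forms $\alpha\in H^1(M)$ such that
\[
\ell(\Psi_r^*\alpha)=0,\qquad\int_{K_k\times\C}\Psi_r^*d\alpha\wedge\tau^c=0,\qquad\alpha\perp\mathcal H^{0,1}_{\omega_1},
\]
and $\Phi_\alpha$ is orthogonal to the first $n_0$ Neumann eigenfunctions of $\Sigma_0$. Its codimension is at most $n+1+h^{0,1}_{\omega_0}+n_0$.

\begin{prop}\label{apriori}
There is an $n_0$, independent of $n$, such that for large $k$, and for $r$ small depending on $k$,
\[
\|D\alpha-e_\eta\|_*\ge\lambda_0|\eta|+k^{-1}\|\alpha\|\qquad\text{for all }\alpha\in\mathcal X,\ \eta\in\C^S,\ |T|\le T_0 .
\]
\end{prop}

\begin{proof}
Suppose that, for infinitely many $k$, the inequality fails along a sequence $r\to0$. Normalise by $\|\alpha\|+|\eta|=1$. Then $\|D\alpha\|_\omega$ and $\|d\alpha\|_\omega$ are bounded independently of $k$ and $r$. We first fix $k$, and pass to subsequences freely. Let $T_k$, $\eta_k$ and $Z_k$ be the limits of $T$, $\eta$ and $\|\alpha\|+\|D\alpha\|_\omega$. In this proof $A=\alpha(\partial_{\bar v})$ and $B=\alpha(\bar X)$.

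\emph{The core.} We have $\partial_vB=d\alpha(\partial_v,\bar X)+O(|\alpha|)$, which is bounded in $L^2$ by Proposition \ref{real}(3). So $B$ is bounded in $H^1$ along the fibres, and its mean $B_0(z)$ over $|v|\le r$ is $O(\sqrt L)$ in $L^2$.

Likewise $XA=d\alpha(X,\partial_{\bar v})+O(|\alpha|)$ and $\partial_vA=d\alpha(\partial_v,\partial_{\bar v})$. So the rescaled function $rA(z,rv)$ is locally bounded in $H^1$. Therefore $\Psi_r^*\alpha-B_0\,d\bar z$ converges weakly, over the interior of $K_k$, to a $(0,1)$-form $\alpha_k$ for $J_0$. Its fibre component converges strongly in $L^2_{loc}$, to $A_k$ say.

The weak limit of $\Psi_r^*d\alpha$ differs from $d\alpha_k$ by a $2$-form pulled back from an open Riemann surface. After adding to $\alpha_k$ a $(0,1)$-form pulled back from that surface, the two agree. The failed inequality, the bound on $d\alpha$ and the first two conditions defining $\mathcal X$ then pass to $\alpha_k$.

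Moreover,
\begin{equation}\label{Ak}
\int_{K_k\times\C}|A_k|^2\le C
\end{equation}
with respect to $dA$, uniformly in $k$. Indeed, near a point of $P$ where $u$ has multiplicity $j$, we have $\operatorname{dist}^{\gamma-2}u^*\omega_0\asymp|z|^{j\gamma-2}dA$. So \eqref{Ak} follows from Lemma \ref{bochner} with $\gamma\le2/j$.

\emph{Away from the curve.} Here $\alpha$ is locally bounded in $H^1$, and $D\alpha\to0$ because of the weight in $\|\cdot\|_*$. The limit is an $L^2$ solution of $D_{\omega_1}\alpha=0$ off $u(\Sigma)$. It is then a solution on $M$, since cutoffs at distance $\delta$ from the curve have gradients bounded in $L^2$ and shrinking supports. Being orthogonal to $\mathcal H^{0,1}_{\omega_1}$, it vanishes.

\emph{The neck.} Consider $z\in\Sigma_0$ and $Rr\le|v|\le1/R$. In this step, $o(1)$ means as $r\to0$ and then $R\to\infty$. The mass of $B$ in $|v|\le1/R$ is $o(1)$, by its $H^1$ bound.

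Put $v=e^{t+i\theta}$ and $F=\bar vA$, so that the mass of $A$ is $\int|F|^2dt\,d\theta$. With $\mathsf w=e^{2t}+re^{-t}$, the bound on $d\alpha$ gives
\[
\int\mathsf w^{-1}|(\partial_t-i\partial_\theta)F|^2\le C_k\qquad\text{on }r\le|v|\le r_0 .
\]
On non-zero Fourier modes in $\theta$, the operator $\partial_t-i\partial_\theta$ is bounded below by $1$. Apply this after multiplying by a slowly varying cutoff supported in $\sqrt Rr\le|v|\le1/\sqrt R$. We find that these modes have mass $o(1)$ in the neck.

Let $F_0$ be the zero mode, and put $t_*=-L/3$. Cauchy-Schwarz gives
\[
\|F_0(t)-F_0(t_*)\|^2_{L^2(\Sigma_0)}\le C_k\Big|\int_{t_*}^t\mathsf w\Big|\le C_k'\mathsf w(t),
\]
and the integral of $\mathsf w$ over the neck is $o(1)$. So the mass of $A$ in the neck is at most $4\pi L\|F_0(t_*)\|^2+o(1)$, while $\|\Phi_\alpha\|=\frac\pi2\sqrt L\,\|F_0(t_*)\|+o(1)$. Thus the mass of $\alpha$ in the neck is at most $C\|\Phi_\alpha\|^2+o(1)$, where $C$ depends only on $\Sigma_0$, $\Psi$ and $\omega_0$.

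The derivative of $\Phi_\alpha$ is the corresponding integral of the mixed components of $d\alpha$. By the last part of Proposition \ref{real}(3), $\|d\Phi_\alpha\|\le C\|d\alpha\|_\omega$ with an absolute constant. By Lemma \ref{bochner}, we can therefore fix $n_0$, independently of $n$ and $k$, so that the mass in the neck is at most $\frac14Z_k^2+o(1)$. Together with \eqref{balls}, the three steps give
\begin{equation}\label{mass}
(1-|\eta_k|)^2=\lim\|\alpha\|^2\le\tfrac12Z_k^2+C\int_{\Sigma_0\times\C}|A_k|^2 .
\end{equation}

\emph{The limit $k\to\infty$.} By \eqref{dalpha} and \eqref{Ak}, $A_k$ is locally bounded in $H^1$. The fibre gradient of the other component of $\alpha_k$ is then locally bounded in $L^2$. So we can pass to a limit $(\alpha_\infty,\eta_\infty,T_\infty)$ as in the first step. The convergence $A_k\to A_\infty$ is strong on $\Sigma_0\times\C$, by \eqref{hardy}.

Since $\tau^c$ has finite $L^2$ norm for $\Omega_{T_\infty}$, the limit satisfies all the hypotheses of Proposition \ref{model}(2). It also satisfies $\|D_{\Omega_{T_\infty}}\alpha_\infty-e_{\eta_\infty}\|\le\lambda_0|\eta_\infty|$. Hence $\eta_\infty=0$ and $A_\infty=0$. The failed inequality now gives $Z_k\to1$, and \eqref{mass} becomes $1\le\frac12$, a contradiction.
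\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde\alpha_{T,\xi}$ be the $(0,1)$-part, with respect to $J$, of $(\Psi_r)_*\alpha_{T,\xi}$. Choose $k$ large and then $r$ small, so that Proposition \ref{apriori} holds. By Propositions \ref{model}(1) and \ref{real}(2), we may also assume that
\[
E_{T,\xi}=D\tilde\alpha_{T,\xi}-e_{T\xi}\qquad\text{satisfies}\qquad\|E_{T,\xi}\|_*\le\lambda_0T_0|\xi| .
\]
The Fredholm operator $(\alpha,\eta)\mapsto D\alpha-e_\eta$ on $\mathcal X\oplus\C^S$ is injective and continuous in $T$. So the orthogonal complement $\mathcal Y_T$ of its range, for $\|\cdot\|_*$, has dimension at most
\[
n_1=1+h^{0,1}_{\omega_0}+n_0-\iota,
\]
which is independent of $n$. Write
\[
E_{T,\xi}=D\alpha'_{T,\xi}-e_{\mathcal F(T)\xi}+E^\perp_{T,\xi},\qquad\alpha'_{T,\xi}\in\mathcal X,\quad E^\perp_{T,\xi}\in\mathcal Y_T .
\]
Then $\mathcal F(T)\in\operatorname{Hom}(\Xi,\C^S)$ is continuous in $T$, and $|\mathcal F(T)|\le T_0$ by Proposition \ref{apriori}. Brouwer's theorem gives a $T$ with $\mathcal F(T)=T$. For this $T$,
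\[
D(\tilde\alpha_{T,\xi}-\alpha'_{T,\xi})\in\mathcal Y_T\qquad\text{for all }\xi\in\Xi .
\]
Applying $\ell$ shows that the forms $\tilde\alpha_{T,\xi}-\alpha'_{T,\xi}$ fill a space of dimension $n-1$. Hence $h^{0,1}\ge n-1-n_1$ for the form $\omega_{T,r}\in\mathcal K$. As $n$ is arbitrary, $h^{0,1}$ is unbounded. Finally, $h^{2,1}=h^{0,1}$ by Serre duality \cite{CZ}.
\end{proof}

\section{The almost K\"ahler Kodaira-Spencer problem}\label{KS}

We use the following existence theorem \cite[Proposition 2.1]{T2}. Suppose $b^+=1$, and let $e$ be an integral class with $e^2>0$ and $e\cdot[\omega_0]>0$. Then for large $j$, any $\frac12(j^2e^2-jK_M\cdot e)$ points of $M$ lie on a finite union of curves whose classes, with positive integer weights, add up to $je$. Here $K_M$ is the canonical class, and $J$ need not be generic.

\begin{proof}[Proof of Theorem \ref{bplus}]
The Hodge theorem gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that $J$ is not integrable, and let $U=\{N_J\ne0\}$. We shall find a twisted curve of positive genus.

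On $U$ the image of $N_J$ is a complex line field, locally spanned by vector fields $Z$ and $JZ$. An untwisted curve is tangent to it. If such a curve passes through $x\in U$, then it contains the small disc $\{\exp(aZ+bJZ)x\}$. Indeed, from a smooth point near $x$ all but finitely many of these rays avoid the singular points, so they stay in the curve, and we pass to the limit. Distinct curves meet in finitely many points. Hence each point of $U$ lies on at most one untwisted curve.

Next let $u$ be a curve of genus zero and area $a$, with $q$ critical points counted with multiplicity. It is a branched minimal surface, so the Gauss equation and Gauss-Bonnet give $2+q\le Ca$. Also $|c_1[u]|\le Ca$. The linearised Cauchy-Riemann operator preserves a line subbundle of $u^*TM$ of degree $2+q$, with quotient of degree $c_1[u]-2-q$ \cite{IS}. So its kernel has dimension at most $Ca$.

Consequently the $J$-holomorphic spheres near $u$ lie in a smooth family of maps with at most $Ca$ parameters, and countably many such families contain all rational curves. By Sard's theorem, for almost every tuple of points, no rational curve of area $a$ contains more than $Ca$ of them.

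By Fubini's theorem, we can choose such a tuple in $U$ one point at a time, so that in addition no two of the points lie on an untwisted curve. Areas of curves are bounded below. So any curve which is rational or untwisted contains at most a constant times its area of the chosen points.

Now take $\frac12(j^2e^2-jK_M\cdot e)$ points. They lie on a union of curves of total area $O(j)$. For large $j$, one of these curves must be twisted and of positive genus. By Theorem \ref{main}, (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the notation of \cite[Section 2]{HZ1}. The torus $\{y=z=0\}$ is $J_{a,b}$-holomorphic, with tangent line spanned by $V_1$. Since $d\phi_1=0$ and $(d\phi_2)^{0,2}\ne0$, the image of the Nijenhuis tensor is spanned by $V_2$. So this torus is twisted.

In general, $(M,\omega_0)$ contains an embedded symplectic surface of positive genus \cite{Don}, which is holomorphic for some compatible $J$. Suppose it is not twisted. Take a symmetric antilinear endomorphism $E$ of $TM$ which vanishes on the tangent lines of the surface and is non-zero at a point $x$ of it. Take a function $f$ with $f(x)=0$, whose differential at $x$ is non-zero and vanishes on the normal plane.

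Deform $J$ through compatible structures in the direction $fE$, keeping the surface holomorphic. For a tangent vector $Z$ and a normal vector $Z'$ at $x$, this changes $N_J(Z,Z')$ by a non-zero multiple of $df(JZ)EZ'-df(Z)JEZ'$. That is a non-zero normal vector, so the surface becomes twisted.
\end{proof}

The closed curve is used to carry a fixed amount of symplectic area into an arbitrarily thin tube. We do not know how to dispense with it.

\begin{q}
Does Theorem \ref{bplus} hold when $b^+>1$?
\end{q}

\end{document}
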